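\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathsf{H}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[stability of the Minkowski inequality]
{On the stability of the Minkowski and quermassintegral inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using inverse curvature flows, we prove that Minkowski's inequality between total mean curvature and area is stable, with the optimal exponent, among outward minimizing domains in $\R^{n+1}$, $n\geq2$. More precisely, if the total mean curvature of such a domain is at most $1+\varepsilon$ times that of a ball with the same boundary area, then its isoperimetric deficit is at most $C\varepsilon$ and its Fraenkel asymmetry is at most $C\sqrt{\varepsilon}$, where $C$ depends only on $n$. We obtain the same rates in the higher quermassintegral inequalities for star-shaped $k$-convex domains. There the constant also depends on a Lipschitz bound for the boundary, but not on its curvature.
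\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^{n+1}$ with $n\geq2$. By a \emph{domain} we mean a non-empty bounded open set with smooth boundary; it need not be connected.

Suppose that a geometric inequality $\delta(\Omega)\geq0$ holds in some class of domains, with equality only for balls. Its \emph{stability} problem is to bound the distance from $\Omega$ to a ball by the best possible power of $\delta(\Omega)$, uniformly in the class. For the isoperimetric inequality this was done by B. Fuglede for convex and for nearly spherical domains \cite{Fu}, and by N. Fusco, F. Maggi and A. Pratelli for all sets of finite perimeter \cite{FMP}; a stronger form is due to N. Fusco and V. Julin \cite{FJ}. Here we treat the inequalities that come next in the Alexandrov-Fenchel chain: Minkowski's inequality, which compares total mean curvature with area, and the inequalities between consecutive higher curvature integrals.

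These inequalities are classical for convex bodies. P. Guan and J. Li \cite{GL} extended them to star-shaped $k$-convex domains, using the flows of C. Gerhardt \cite{Ge} and J. Urbas \cite{Ur}. G. Huisken observed that the weak inverse mean curvature flow, which he developed with T. Ilmanen \cite{HI}, gives Minkowski's inequality for outward minimizing domains; see \cite{GL,FS}, and see V. Agostiniani, M. Fogagnolo and L. Mazzieri \cite{AFM} for a proof in every dimension. In $\R^3$ the inequality was very recently extended to all mean convex domains by J. Li and X. Li \cite{LL}, by M. Fogagnolo and L. Mazzieri \cite{FM}, and by Luo and Wei \cite{LW}.

Much less is known about stability. For convex bodies there are the estimates of H. Groemer and R. Schneider \cite{GS}. For star-shaped $k$-convex domains, J. Scheuer \cite{Sch} obtained a H\"older estimate with a dimension-dependent exponent and a constant that depends on curvature bounds; a hyperbolic counterpart is due to P. Sahjwani and J. Scheuer \cite{SS}. C. VanBlargan and Y. Wang \cite{VW1,VW2} proved estimates with the optimal exponent for small $W^{2,\infty}$ perturbations of the sphere. The work of F. Glaudo \cite{Gl}, and of O. Chodosh, M. Eichmair and T. Koerber \cite{CEK}, shows that Minkowski's inequality is already delicate for small $\mathcal{C}^1$ perturbations, because the cubic terms in its expansion are not negligible. To our knowledge, no estimate that is uniform in the outward minimizing class has been available in general dimension. We prove one with the optimal exponent.

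Our starting point is the method by which M.N. Ivaki \cite{Iv} proved stability of the planar $p$-affine isoperimetric inequality. One runs a flow that decreases the deficit for a short time, integrates the dissipation to find a time $t_{\ast}$ at which the body can be compared with an extremal one, and then estimates how far the body has moved. The same scheme underlies \cite{Sch,SS}. In those papers the displacement is bounded by a power of the elapsed time, and balancing it against the dissipation lowers the exponent. We avoid this loss by using flows that essentially move the boundary only where its curvature is too small. For such flows the displacement is bounded by the deficit itself.

Let $B_\rho$ be the origin-centered open ball of radius $\rho$, let $B=B_1$, and let $\varpi$ be the area of $\Sn$. We write $|E|$ and $P(E)$ for volume and perimeter, and
$$P^{\ast}(E)=\inf\{P(F):F\supseteq E,\ F\text{ bounded}\}.$$
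The set $E$ is \emph{outward minimizing} if $P^{\ast}(E)=P(E)$. Outward minimizing domains are mean convex. Convex domains are outward minimizing, and so are star-shaped mean convex domains, because their dilates form a mean convex foliation of the exterior.

For a domain $\Omega$, let $\nu$ be the outer unit normal and let $H_j$ be the $j$-th elementary symmetric function $\sigma_j$ of the principal curvatures divided by $\binom nj$. The mean curvature is $H=nH_1$. For $0\leq j\leq n-1$ and $1\leq k\leq n-1$ we set
$$I_j(\Omega)=\frac1\varpi\int_{\partial\Omega}H_j,\qquad R_j=I_j^{\frac1{n-j}},\qquad \delta_k(\Omega)=\frac{R_k(\Omega)}{R_{k-1}(\Omega)}-1.$$
Minkowski's inequality is $\delta_1\geq0$, and the quermassintegral inequalities are $\delta_k\geq0$. We call $\Omega$ \emph{$k$-convex} if $H_1,\dots,H_k>0$. We call it \emph{$\Lambda$-star-shaped} if $\partial\Omega=\{e^{\gamma(\omega)}\omega:\omega\in\Sn\}$ with $|\nabla\gamma|\leq\Lambda$.

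The isoperimetric deficit and the Fraenkel asymmetry are
$$\D(E)=1-\frac{|E|}{|B|}\left(\frac{\varpi}{P(E)}\right)^{\frac{n+1}n},\qquad
\alpha(E)=\min\left\{\frac{|E\triangle B'|}{|E|}:B'\text{ a ball},\ |B'|=|E|\right\}.$$
Thus $0\leq\D\leq1$, and the theorem of \cite{FMP} can be written as
\begin{equation}\label{e: FMP}
\alpha(E)^2\leq C(n)\D(E).
\end{equation}
The deficits $\delta_k$ do not involve the volume, so (\ref{e: FMP}) alone gives no information about them.

\begin{theorem}[Main Theorem]
Let $n\geq2$ and let $\Omega\subset\R^{n+1}$ be a domain.
\begin{enumerate}
\item[(i)] If $\Omega$ is outward minimizing, then
$$\D(\Omega)\leq C(n)\,\delta_1(\Omega).$$
\item[(ii)] If $2\leq k\leq n-1$ and $\Omega$ is $k$-convex and $\Lambda$-star-shaped, then
$$\delta_{k-1}(\Omega)\leq C(n,\Lambda)\,\delta_k(\Omega)\quad\text{and}\quad\D(\Omega)\leq C(n,\Lambda)\,\delta_k(\Omega).$$
\end{enumerate}
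In particular, $\alpha(\Omega)\leq C(n)\sqrt{\delta_1(\Omega)}$ in the first case and $\alpha(\Omega)\leq C(n,\Lambda)\sqrt{\delta_k(\Omega)}$ in the second.
\end{theorem}

The exponents are optimal. For the ellipsoid with semi-axes $e^t,e^{-t},1,\dots,1$, each $\delta_k$ is a smooth non-negative function of $t$ vanishing at $0$, hence is $O(t^2)$, whereas $\alpha$ is of order $|t|$. In (i) the asymmetry cannot be replaced by the Hausdorff distance, as the union of $B$ with a small distant ball shows. We do not know whether the dependence on $\Lambda$ in (ii) can be removed.

The proof of (i) rests on a forced inverse mean curvature flow,
\begin{equation}\label{e: forced}
\partial_tx=\frac{\tau}{H-t/|x|}\,\nu,\qquad 0\leq t<n,
\end{equation}
where $\tau>0$ is very small. We only use an elliptic regularization of it, in the manner of \cite{HI}. This gives the estimate near the ball. To pass to general domains we follow the unforced flow until it comes near a ball, a device that we take from the work of J. Dolbeault, M.J. Esteban, A. Figalli, R.L. Frank and M. Loss on the Sobolev inequality \cite{DEFFL}. For (ii) we use
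\begin{equation}\label{e: power}
\partial_tx=s\,z^p\,\nu,\qquad s=\langle x,\nu\rangle,\quad q=\frac{H_k}{H_{k-1}},\quad z=\frac1{sq},
\end{equation}
first with a very large $p$ for a very short time, and then with $p=1$.

\section{Stability of the Minkowski and quermassintegral inequalities}

The letter $C$ denotes positive constants that may change from line to line. They depend only on $n$, except in the arguments concerning (\ref{e: power}) and part (ii), where they may also depend on $\Lambda$.

\subsection{Preliminaries}

We begin with two lemmas that involve no flow. Write $r=|x|$ and $\omega=x/r$. For a bounded set of finite perimeter $E\supseteq B_{1/2}$, put $c=\langle\omega,\nu\rangle$ on its boundary and define
$$\X(E)=\int_{\partial E}(1-c)=P(E)-\int_E\frac nr,\qquad Q(E)=\int_{E\triangle B}\frac{|r-1|}{r^2},$$
$$\mathcal{S}_\lambda(E)=\int_{\partial E}\frac{n-1+c^2+\lambda(1-c)}{r}.$$
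Here $\X$ is the excess used in \cite{FJ}, and $\mathcal{S}_0(E)=\int_{\partial E}\dv_{\partial E}\omega$. We have $n-1+c^2=nc+(1-c)(n-1-c)$. The divergence theorem for the field $(n/r-n+1)\omega$ therefore gives
\begin{equation}\label{e: static}
\mathcal{S}_\lambda(E)-(n-1)P(E)-\varpi=\int_{\partial E}(1-c)\left(\frac{n-1+\lambda-c}{r}-n+1\right)-n(n-1)Q(E).
\end{equation}
Moreover, if $P(E)=\varpi$, then
\begin{equation}\label{e: vol}
n(|B|-|E|)=\X(E)-n\int_{E\triangle B}\left|1-\frac1r\right|\leq\X(E).
\end{equation}

We also associate with $E$ a function and a vector measure on $\Sn$,
$$y_E(\omega)=\int_0^\infty 1_E(r\omega)\,nr^{n-1}dr,\qquad M_E=y_E\,\omega\,d\omega-\tfrac1nDy_E.$$
The divergence theorem for $0$-homogeneous fields shows that $M_E$ is the image of $\nu\,dA$ under the radial projection. Hence
\begin{equation}\label{e: M}
|M_E|(\Sn)\leq P(E),\qquad\int_{\Sn}y_E=P(E)-\X(E).
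\end{equation}
Conversely, if $y\geq2^{-n}$ is bounded and of bounded variation, then the perimeter of $\{r\omega:r^n<y(\omega)\}$ is at most the total variation of $y\omega\,d\omega-\frac1nDy$. Indeed, equality holds for smooth $y$, and the general case follows by averaging over rotations and lower semicontinuity.

The first lemma adapts the spectral argument of \cite{Fu} to sets that need not be graphs.

\begin{lemma}[Almost round domains]\label{lem: round}
Let $0<a<a(n)$ and $\eta=a^{4(n+1)}$. If $E$ is a domain with $B_{1-\eta}\subseteq E$ and $P(E)\leq\varpi+\eta$, then $|E\setminus B_{1+a}|\leq Ca^4\X(E)$ and
$$Q(E)\leq\left(\frac1{2(n+1)}+Ca\right)\X(E)+C|P(E)-\varpi|^2+C\left|\int_E\frac{x}{r^2}\right|^2.$$
\end{lemma}

\begin{proof}
Let $m(\rho)=|E\setminus B_\rho|$. The assumptions give $\X(E)\leq C\eta$ and, by the isoperimetric inequality, $m(1)\leq C\eta$. Applying the divergence theorem to $\omega$ on $E\setminus B_\rho$, we get for almost every $\rho>1$
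$$C^{-1}m^{\frac n{n+1}}\leq P(E\setminus B_\rho)\leq\X(E)+nm-2m'.$$
The term $nm$ can be absorbed on the left. If $m(1+a)^{n/(n+1)}$ exceeded a large multiple of $\X(E)$, we would have $(m^{1/(n+1)})'\leq-1/C$ on $[1,1+a]$, contradicting $m(1)\leq C\eta$. Thus $m(1+a)\leq C\X(E)^{1+1/n}\leq Ca^4\X(E)$.

Let $\tilde E=E\cap B_{1+a}$, $y=y_{\tilde E}$ and $w=(y-1)/n$. Then $\X(\tilde E)\leq\X(E)$ and $|w|\leq Ca$. A ray from the origin that meets $E$ in an interval contributes at most $(\frac12+Ca)w^2$ to $Q(\tilde E)$. Any other ray contributes at most $Ca^2$ and passes through a point of $\partial E$ with $c\leq0$, so the set of these rays has measure at most $C\X(E)$. Therefore
\begin{equation}\label{e: Qw}
Q(E)\leq\left(\tfrac12+Ca\right)\int w^2+Ca\X(E).
\end{equation}
Let $\hat w$ be $w$ minus its projection onto the spherical harmonics of degree at most one. Let $\mu=2(n+1)$, the first eigenvalue that remains. Solve $-\Delta\varphi=\hat w$ and put $Y=\mu\nabla\varphi$. This field is continuous, $|Y|\leq Ca$, and $\int|Y|^2\leq\mu\int\hat w^2$. Pairing $M_{\tilde E}$ with the unit field $\sqrt{1-|Y|^2}\,\omega-Y$ and using (\ref{e: M}), we find
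$$\mu\int\hat w^2=\int\langle Y,Dw\rangle\leq\X(E)+\int y\left(1-\sqrt{1-|Y|^2}\right)\leq\X(E)+\left(\tfrac12+Ca\right)\mu\int\hat w^2.$$
So $\frac12\int\hat w^2\leq(\mu^{-1}+Ca)\X(E)$. The remaining modes satisfy
$$\left|\int w\right|+\left|\int w\omega\right|\leq C\left(|P(E)-\varpi|+\X(E)+\left|\int_E\frac x{r^2}\right|\right).$$
Since $\X(E)^2\leq Ca\X(E)$, the claim follows from (\ref{e: Qw}).
\end{proof}

\begin{lemma}[Controlling the displacement I]\label{lem: disp1}
Let $B_{1/2}\subseteq\Omega\subseteq E$ be domains, and let $S$ be the area of $Z=\{x\in\partial\Omega:c\leq\frac12\text{ or }r\geq2\}$. Then
$$\X(\Omega)\leq C\big(\X(E)+P(E)+P(\Omega)-2P^{\ast}(\Omega)+S\big).$$
\end{lemma}

\begin{proof}
Let $U\subseteq\Sn$ be the open set of directions whose rays miss $Z$. Such a ray crosses $\partial\Omega$ only outwards, hence exactly once. Almost every other ray is transversal to $\partial\Omega$ and has an inward crossing between any two outward ones. So it has at most twice as many points in $\partial\Omega\setminus Z$ as in $Z$. By the area formula, the part of $\partial\Omega$ over $\Sn\setminus U$ has area at most $CS$.

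Let $F=\{r\omega:r^n<(y_\Omega+y_E)/2\}$. As $y_\Omega\leq y_E$, the sets $\Omega\cup F$ and $F$ agree in the open cone over $U$. Thus $P^{\ast}(\Omega)\leq P(\Omega\cup F)\leq P(F)+CS$. Since $2P(F)\leq|M_\Omega+M_E|(\Sn)$, we obtain
$$\big(|M_\Omega|+|M_E|-|M_\Omega+M_E|\big)(\Sn)\leq P(\Omega)+P(E)-2P^{\ast}(\Omega)+CS.$$
Write the absolutely continuous parts of $M_\Omega$ and $M_E$ as $me$ and $m'e'$, with unit vectors $e,e'$ and $m,m'\geq2^{-n}$. The measure on the left is non-negative, and its density is
$$m+m'-|me+m'e'|\geq\tfrac14\min\{m,m'\}|e-e'|^2.$$
By (\ref{e: M}), $\int m'|e'-\omega|^2=2\int(m'-y_E)\leq2\X(E)$. On $U$ we have $e=\nu$ and $m=r^n/c\leq2^{n+1}$. Hence
$$\X(\Omega)\leq CS+\frac12\int_Um|e-\omega|^2\leq CS+C\int|e-e'|^2+C\int|e'-\omega|^2,$$
and the lemma follows.
\end{proof}

Next we turn to the regularized flows. Let $\overline\Omega\subset B_L$ and $D=B_L\setminus\overline\Omega$. For $0<\epsilon\leq1$ and $u\in\mathcal{C}^\infty(\overline D)$ with $u=0$ on $\partial\Omega$, set
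$$W=\sqrt{\epsilon^2+|\nabla u|^2},\qquad\xi=\frac{\nabla u}W,\qquad\Hh=\dv\xi.$$
On $\partial\Omega$ we write $\xi=b\nu$. The graph of $u/\epsilon$ in $\R^{n+2}$ has unit normal $N=(\xi,-\epsilon/W)$ and mean curvature $\Hh$. Its second fundamental form $A$ satisfies $|A|^2=\operatorname{tr}(D\xi)^2\geq\Hh^2/(n+1)$.

\begin{lemma}[Variation formulas]\label{lem: var}
Suppose that $u$, $\nabla u$ and $\Hh$ are bounded independently of $\epsilon$. Let $X$ be a smooth vector field and let $\phi,\chi,\theta$ be smooth functions, such that $\chi(u)$ vanishes near $\partial D$ and $\theta(u)$ vanishes near $\partial B_L$. Then
\begin{equation}\label{e: first}
\int_D\chi(u)W\big(\dv X-\langle D_\xi X,\xi\rangle\big)=\int_D\chi(u)W\Hh\langle X,\xi\rangle+O(\epsilon),
\end{equation}
and
\begin{align}\label{e: second}
-\int_D\theta'(u)\phi W\Hh&=\theta(0)\int_{\partial\Omega}\big(b^2\phi H+(b^2-1)\partial_\nu\phi\big)+O(\epsilon)\\
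&\quad+\int_D\theta(u)\big(\phi(\Hh^2-|A|^2)+2\Hh\langle\xi,\nabla\phi\rangle+\nabla^2\phi(\xi,\xi)-\Delta\phi\big).\nonumber
\end{align}
\end{lemma}

\begin{proof}
The tensor $W(\mathrm{Id}-\xi\otimes\xi)$ has divergence $-W\Hh\xi$ and maps $\nabla u$ to $\epsilon^2\xi$. Pairing it with $D(\chi(u)X)$ gives (\ref{e: first}).

The field $Z=\Hh\xi-D_\xi\xi$ satisfies $\dv Z=\Hh^2-|A|^2$ in $D$ and $\langle Z,\nu\rangle=b^2H$ on $\partial\Omega$. Also
\begin{equation}\label{e: small}
\langle D_\xi\xi,\nabla u\rangle=\tfrac12W\langle\xi,\nabla|\xi|^2\rangle=-\langle\xi,\nabla(\epsilon^2/W)\rangle.
\end{equation}
Since $\epsilon^2/W\leq\epsilon$, an integration by parts shows that (\ref{e: small}) contributes $O(\epsilon)$ when it is integrated against $\theta'(u)\phi$. So the divergence theorem for $\theta(u)\phi Z$ gives
$$-\int\theta'\phi W\Hh=\theta(0)\int_{\partial\Omega}b^2\phi H+\int\theta\phi(\Hh^2-|A|^2)+\int\theta\langle Z,\nabla\phi\rangle+O(\epsilon).$$
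In the last integral, write $\langle D_\xi\xi,\nabla\phi\rangle=D_\xi\langle\xi,\nabla\phi\rangle-\nabla^2\phi(\xi,\xi)$ and integrate by parts. This turns it into
$$\theta(0)\int_{\partial\Omega}b^2\partial_\nu\phi+\int\theta\big(2\Hh\langle\xi,\nabla\phi\rangle+\nabla^2\phi(\xi,\xi)\big)+\int|\xi|^2\langle\nabla(\theta(u)),\nabla\phi\rangle.$$
Replacing $|\xi|^2$ by $1$ costs $O(\epsilon)$, and one more integration by parts yields (\ref{e: second}).
\end{proof}

The following equation regularizes the level set form of (\ref{e: forced}).

\begin{lemma}[Existence of the forced flow]\label{lem: forced}
Let $B_{1/2}\subseteq\Omega$, $\overline\Omega\subset B_{L/2}$ and $0<\lambda<n$. Fix $\tau>0$ with $\tau\lambda/\log2<n-\lambda$. For all small $\epsilon$, the problem
\begin{equation}\label{e: reg}
\Hh=\tau(W-\epsilon)+\frac ur\ \text{ in }D,\qquad u=0\ \text{ on }\partial\Omega,\qquad u=\lambda\ \text{ on }\partial B_L
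\end{equation}
has a smooth solution with $0\leq u\leq\lambda$, and $|\nabla u|$ is bounded independently of $\epsilon$.
\end{lemma}

\begin{proof}
We use the method of continuity, with outer boundary value $l\in[0,\lambda]$. For $l=0$ the solution is $0$. The right side is strictly increasing in $u$, so the linearization is invertible, the comparison principle holds, and $0\leq u\leq l$.

Let $d$ be the distance to $\Omega$. For large $K$, independent of $\epsilon$, the function $Kd$ is an upper barrier in a collar of $\partial\Omega$, because its $\Hh$ is at most $\sup|\Delta d|\leq\tau(K-1)$. On $\{L/2\leq r\leq L\}$ the function $l+\lambda\log(r/L)/\log2$ is a lower barrier for small $\epsilon$, because its $\Hh$ converges uniformly to $n/r$. These barriers bound $|\nabla u|$ on $\partial D$.

At an interior maximum of $|\nabla u|$ we have $\nabla W=0$ and $\langle\nabla u,\nabla\Hh\rangle\leq0$. Differentiating the equation gives $|\nabla u|\leq u/r\leq2\lambda$ there. For fixed $\epsilon$ the higher estimates now follow from \cite[Theorem 13.2]{GT} and Schauder theory.
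\end{proof}

We recall the facts that we need from Sections 1, 3 and 7 of \cite{HI}.

\begin{theorem}[Weak inverse mean curvature flow]\cite{HI}\label{thm: HI}
Let $\Omega$ be an outward minimizing domain. There is a proper, locally Lipschitz function $u\geq0$ on $\R^{n+1}\setminus\Omega$ with the following properties. It is the locally uniform limit, for a sequence $\epsilon\to0$, of smooth solutions $u_\epsilon$ of $\Hh=W$ that vanish on $\partial\Omega$ and have locally uniformly bounded gradients up to $\partial\Omega$. Put $\Omega_0=\Omega$ and $\Omega_t=\Omega\cup\{u<t\}$ for $t>0$. Then $\Omega_t$ is outward minimizing, $P(\Omega_t)=e^tP(\Omega)$, and $\Omega_t$ minimizes $P(F)-\int_F|\nabla u|$ under compact perturbations outside $\overline\Omega$. As $t\to\infty$, the boundary $\partial\Omega_t$ lies between two concentric spheres whose ratio of radii tends to $1$.
\end{theorem}

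The last property and outward minimality imply that $\D(\Omega_t)\to0$. For $t>0$, the regularity theory of almost minimal boundaries \cite[Part III]{Ma} shows that $P(\Omega_t;B_\rho(x))\leq C_t\rho^n$ for small $\rho$, and that $\partial\Omega_t$ is a $\mathcal{C}^{1,\alpha}$ hypersurface outside a compact set of dimension at most $n-7$.

Part (a) of the next lemma is Huisken's monotonicity. We include its proof, since the same computation gives (b).

\begin{lemma}[Total mean curvature along the weak flow]\label{lem: weak}
There is a set $\mathcal{T}\subseteq[0,\infty)$ of full measure, containing $0$, such that for $t\in\mathcal{T}$ the boundary $\partial\Omega_t$ has bounded generalized mean curvature $H\geq0$ and the following hold.
\begin{enumerate}
\item[(a)] $\int_{\partial\Omega_t}H\leq e^{(n-1)t/n}\int_{\partial\Omega}H$.
\item[(b)] For every smooth $\phi\geq0$ and all $t_1<t_2$ in $\mathcal{T}$,
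$$\left[\int_{\partial\Omega_t}\phi H\right]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\int_{\partial\Omega_t}(\phi H+2|\nabla\phi|)\,dt+\int_{\Omega_{t_2}\setminus\Omega_{t_1}}\max_{|e|\leq1}\big(\nabla^2\phi(e,e)-\Delta\phi\big).$$
\item[(c)] There are domains $\Omega^j$, which agree with $\Omega_t$ outside shrinking neighborhoods of its boundary, such that
$$P(\Omega^j)\to P(\Omega_t),\qquad P^{\ast}(\Omega^j)\to P(\Omega_t),\qquad\int_{\partial\Omega^j}|H|\to\int_{\partial\Omega_t}H.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence along which $W$, $W^2$ and $\xi$ converge weakly$^{\ast}$ on bounded sets. Denote the limits of $W$ and $\xi$ by $\overline W\geq|\nabla u|$ and $\overline\xi$. Since $W=\dv(u_\epsilon\xi)-u_\epsilon W+O(\epsilon)$ and $\dv\overline\xi=\overline W$, we get $\overline W=\langle\overline\xi,\nabla u\rangle\leq|\nabla u|$. So $\overline W=|\nabla u|$.

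Let $\nu$ be a measurable unit field with $\nabla u=|\nabla u|\nu$. Then $W|\xi-\nu|^2\leq2(W-\langle\nabla u_\epsilon,\nu\rangle)$, so the left side tends to $0$ in $L^1_{\rm loc}$. Write the limit of $W^2$ as $H|\nabla u|$, where $H\geq0$ is locally bounded. By (\ref{e: first}) and the coarea formula, $H$ is the generalized mean curvature of almost every $\partial\Omega_t$. Let $\mathcal{T}$ consist of $0$ and those times $t$ of this kind that satisfy $|\{u=t\}|=0$ and are Lebesgue points of $\int_{\partial\Omega_t}\phi H$ for a countable dense family of functions $\phi$, and hence for all continuous $\phi$.

(a) Let $v$ be the tangential part of the vertical unit vector on the graph of $u_\epsilon/\epsilon$, let $g$ be the induced metric, and put $\Pi=g-v\otimes v$. Then $|\Pi|^2=n+\epsilon^4/W^4$ and $\langle A,\Pi\rangle=W-\langle D_\xi\xi,\xi\rangle$. Expanding $|A-W\Pi/n|^2\geq0$ gives
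$$W^2-|A|^2\leq\frac{n-1}nW^2+\frac2n\langle D_\xi\xi,\nabla u_\epsilon\rangle+\epsilon^2.$$
Use (\ref{e: second}) with $\phi=1$ and with $\theta(t)e^{-(n-1)t/n}$ in place of $\theta$, where $\theta\geq0$ equals $1$ near $0$ and vanishes for large $t$. By (\ref{e: small}) the middle term above contributes $O(\epsilon)$. In the limit,
$$-\int_0^\infty\theta'(t)e^{-(n-1)t/n}\int_{\partial\Omega_t}H\,dt\leq\int_{\partial\Omega}H.$$
Letting $\theta$ approach the indicator function of $[0,t]$ gives (a).

(b) With the same $\theta$,
$$\int_{\partial\Omega}b=-\int\dv(\theta(u_\epsilon)\xi)\longrightarrow-\int_0^\infty(\theta'+\theta)e^tP(\Omega)\,dt=P(\Omega).$$
Thus $b\to1$ in $L^1(\partial\Omega)$. Now discard $-\phi|A|^2$ in (\ref{e: second}), let $\epsilon\to0$, and let $\theta$ approach the indicator function of $[t_1,t_2]$.

(c) Let $t>0$. Cover the singular set of $\partial\Omega_t$ by finitely many small balls with $\sum\rho_i^{n-1}$ as small as we please. Let $\zeta$ be the sum of standard cutoff functions that equal $1$ on these balls and are supported in their doubles. The regular part of $\partial\Omega_t$ is locally $W^{2,2}$, since $H$ is bounded. So, in $\{\zeta<1\}$, we may replace it by a smooth hypersurface $\Sigma$ that is arbitrarily close in $\mathcal{C}^1\cap W^{2,1}$.

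The integrals $\int(|\nabla\zeta|+|\nabla^2\zeta|)$ and $\int_\Sigma|\nabla\zeta|$ are $O(\sum\rho_i^{n-1})$. By the coarea formula and Sard's theorem, some level $\{\zeta=l\}$, $\frac14<l<\frac12$, is smooth and transversal to $\Sigma$, and its area, its integral of $|H|$ and the $(n-1)$-measure of its intersection with $\Sigma$ are all $O(\sum\rho_i^{n-1})$. Add $\{\zeta>l\}$ to the modified set and round off the edge. The rounding changes $\int|H|$ by at most a constant times the measure of the edge. This produces $\Omega^j$. Finally, compactness and lower semicontinuity of perimeter give $\liminf P^{\ast}(\Omega^j)\geq P^{\ast}(\Omega_t)=P(\Omega_t)$.
\end{proof}

The weak flow may jump. The next lemma shows that it cannot jump onto a ball when the deficit is small. The weighted integral in its proof is modeled on the quantity $\int|x|^2H$ of K.-K. Kwong and P. Miao \cite{KM}.

\begin{lemma}[Controlling the displacement II]\label{lem: disp2}
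Let $\Omega^i$ be outward minimizing domains with $\delta_1(\Omega^i)\to0$. Let $t_1^i<t_2^i$ be times in the corresponding sets $\mathcal{T}$, with $t_2^i-t_1^i\to0$. If $\D(\Omega^i_{t_2^i})\to0$, then $\D(\Omega^i_{t_1^i})\to0$.
\end{lemma}

\begin{proof}
We drop the index $i$. By (\ref{e: FMP}) we may scale and translate so that $P(\Omega_{t_2})=\varpi$ and $|\Omega_{t_2}\triangle B|\to0$. Fix a small $a>0$. Take a smooth $\phi$ with $\phi=r^2$ on $B_{1+a}$, $0\leq\phi\leq1+Ca$, $|\nabla\phi|\leq C$ and $|\nabla^2\phi|\leq C/a$. By Lemma \ref{lem: weak}(a), $\int_{\partial\Omega_t}H\leq n\varpi+o(1)$ for $t\in\mathcal{T}\cap[0,t_2]$.

Choose a compactly supported smooth field $X$ with $|X|\leq\phi$ and $X=x$ on $\Sn$. Since the perimeters converge, Reshetnyak's continuity theorem gives
$$\int_{\partial\Omega_{t_2}}\phi H\geq\int_{\partial\Omega_{t_2}}H\langle X,\nu\rangle=\int_{\partial\Omega_{t_2}}\dv_{\partial\Omega_{t_2}}X\longrightarrow n\varpi.$$
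In $B_{1+a}$ the last integrand in Lemma \ref{lem: weak}(b) equals $-2n$, and $|\Omega_{t_2}\setminus B_{1+a}|\to0$. So $2n|\Omega_{t_2}\setminus\Omega_{t_1}|\leq Ca+o(1)$. As $a$ is arbitrary and $P(\Omega_{t_1})\to\varpi$, the claim follows.
\end{proof}

The remaining preliminaries concern $k$-convex domains, $2\leq k\leq n-1$. We use the variation formula $\frac d{dt}\int H_j=(n-j)\int fH_{j+1}$ for normal speed $f$, the Minkowski formulas $\int sH_j=\int H_{j-1}$, and Newton's inequality $H_{k+1}\leq qH_k$. If $\Omega$ is $k$-convex and $\Lambda$-star-shaped with $|\gamma|\leq C$, the Minkowski formulas show that $s,I_0,\dots,I_k$ all lie in $[1/C,C]$. The function $q$ is increasing, concave and $1$-homogeneous on the cone $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$, and it vanishes on $\partial\Gamma_k$. Hence the theorem of S. Ding and G. Li \cite{DL} on the speeds $s^{1-p}q^{-p}$ applies; for $p=1$ it is that of \cite{Ge,Ur}.

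\begin{theorem}[Existence of the power flows]\cite{Ge,Ur,DL}\label{thm: DL}
Let $p\geq1$, and let $\Omega$ be $k$-convex with $s>0$ on $\partial\Omega$. Then (\ref{e: power}) has a smooth solution for all $t\geq0$, which remains $k$-convex and star-shaped. After rescaling, it converges smoothly to an origin-centered sphere.
\end{theorem}

In terms of $\gamma$ the flow is $\partial_t\gamma=z^p$, where $z$ depends only on $\nabla\gamma$ and $\nabla^2\gamma$. This equation is invariant under rotations, time translations and the addition of constants. Also $z\leq1$ at a maximum of $\gamma$ and $z\geq1$ at a minimum. The maximum principle therefore shows that
\begin{equation}\label{e: max}
\max|\nabla\gamma|,\quad\max z,\quad\max\gamma-t,\quad t-\min\gamma\qquad\text{are non-increasing.}
\end{equation}
The next estimate uses the auxiliary function of K. Tso \cite{Ts}. Its point is the uniformity in $p$.

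\begin{lemma}[Controlling the speed]\label{lem: speed}
Let $\Omega$ be $k$-convex and $\Lambda$-star-shaped with $\min\gamma=0$. Let $z_0\geq z(n,\Lambda)$, where $z(n,\Lambda)\geq1$ is a suitable constant. For all large $p$, the solution of (\ref{e: power}) satisfies $z\leq3z_0$ at the time $t_{\ast}=(2z_0)^{-p}$.
\end{lemma}

\begin{proof}
By (\ref{e: max}), for $t\leq1$ we have $2s_0\leq s\leq|x|\leq C$ with $s_0=s_0(\Lambda)>0$. Let $f=sz^p$, let $h$ be the second fundamental form, and put $q^{ij}=\partial q/\partial h_{ij}$, $S=q^{ij}(h^2)_{ij}$ and $T=q^{ij}g_{ij}\geq1$. Define
$$\mathcal{L}=\partial_t-\frac{pf}qq^{ij}\nabla_i\nabla_j-(p-1)\frac fs\langle x^\top,\nabla\,\cdot\,\rangle,\qquad V=\frac{pf}qS-(p-1)\frac fs.$$
We have $\partial_tq=-q^{ij}\nabla_i\nabla_jf-Sf$, $\partial_ts=f-\langle x^\top,\nabla f\rangle$, $\nabla s=h(x^\top)$ and $\nabla^2s=\nabla_{x^\top}h+h-sh^2$. These give
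$$\mathcal{L}f=Vf,\qquad\mathcal{L}s=Vs,\qquad\mathcal{L}|x|^2\leq Cpf-\frac{2pf}qT.$$
Consider $\log(tf)-\log(s-s_0)+\beta|x|^2$ at its maximum over $0<t\leq t_{\ast}$. There $\nabla\log f=\nabla\log(s-s_0)-2\beta x^\top$, so the Cauchy-Schwarz inequality yields
$$0\leq\frac1t+Cpf+\frac{pf}q\left(-\frac SC+C\beta\sqrt{ST}+C\beta^2T-2\beta T\right)\leq\frac1t+pf(C-\beta sz),$$
if $\beta=\beta(n,\Lambda)>0$ is small. When $z(n,\Lambda)$ is large enough, it follows that $z\leq z_0$ or $tf\leq1$ at this point. Consequently $t_{\ast}z^p\leq C(1+t_{\ast}z_0^p)\leq2C$ everywhere at time $t_{\ast}$. That is, $z\leq2z_0(2C)^{1/p}$.
\end{proof}

The following lemma is an analogue of the comparison between the functionals $I$ and $J$ of T. Aubin \cite{Au}.

\begin{lemma}[Controlling the displacement III]\label{lem: disp3}
Let $\Omega\subseteq E$ be $k$-convex and $\Lambda$-star-shaped, with $|\gamma|\leq C$ for both. If $q\geq q_0>0$ on $\partial E$, then
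$$0\leq I_{k-2}(E)-I_{k-2}(\Omega)\leq\frac C{q_0}\big(I_{k-1}(E)-I_{k-1}(\Omega)\big).$$
\end{lemma}

\begin{proof}
Let $v=\gamma_E-\gamma_\Omega\geq0$, and consider the hypersurfaces given by $\gamma_l=\gamma_\Omega+lv$, $0\leq l\leq1$. They need not be $k$-convex. Fix $j\in\{k-1,k\}$ and put $m=n-j+1$. Regard $\mu_j^l=\varpi^{-1}sH_j\,dA$ as a measure on $\Sn$, and let $T_{j-1}$ be the Newton tensor. Then
$$\frac d{dl}I_{j-1}=m\int v\,d\mu_j^l,\qquad
\frac d{dl}\int\varphi\,d\mu_j^l=m\int\varphi v\,d\mu_j^l+\frac1{\varpi\binom nj}\int s^2T_{j-1}(\nabla v,\nabla\varphi)\,dA.$$
To see the second formula, note that its left side is a multiple of the second variation of $I_{j-1}$, and so is symmetric in $v$ and $\varphi$. It is therefore determined by its principal part, which comes from $\partial_l\sigma_j=-sT_{j-1}^{ab}\nabla_a\nabla_bv+\cdots$, and by its value at $v=1$, which comes from scaling.

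Let $e(l)\,d\omega=\varpi^{-1}\binom nj^{-1}s^2T_{j-1}(\nabla v,\nabla v)\,dA$. Both $\varphi=1-e^{m(1-l)v}$ and $\varphi=1-e^{-mlv}$ satisfy $\partial_l\varphi+mv\varphi=mv$. Integrating $\frac d{dl}\int\varphi\,d\mu^l_j$ for these two choices gives
\begin{align}
I_{j-1}(E)-I_{j-1}(\Omega)&=\int(e^{mv}-1)\,d\mu_j^0+m\int\!\!\int_0^1(1-l)e^{m(1-l)v}e(l)\,dl\,d\omega\label{e: low}\\
&=\int(1-e^{-mv})\,d\mu_j^1-m\int\!\!\int_0^1le^{-mlv}e(l)\,dl\,d\omega.\label{e: up}
\end{align}

Fix a point where $dv\neq0$. Up to the factor $|\nabla v|^2$, the quantity $T_{j-1}(\nabla v,\nabla v)$ is $\sigma_{j-1}$ of the restriction of $h$ to $\ker dv$. If $\bar g$ is the round metric, then
$$g=e^{2\gamma_l}(\bar g+d\gamma_l^2),\qquad h=s(\bar g+d\gamma_l^2-\bar\nabla^2\gamma_l),$$
and $d\gamma_l$ does not depend on $l$ on $\ker dv$. So the restricted shape operator equals $se^{-2\gamma_l}((1-l)A_0+lA_1)$, where $A_0$ and $A_1$ are symmetric with respect to one fixed metric. The restriction of an element of $\Gamma_k$ to a hyperplane belongs to the convex cone $\Gamma_{k-1}$. Hence, up to a factor in $[1/C,C]$, the function $e(l)$ is a non-negative polynomial on $[0,1]$ of degree at most $j-1$. By the equivalence of norms on such polynomials,
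$$0\leq\int_0^1l\,e(l)\,dl\leq C\int_0^1(1-l)e(l)\,dl.$$
Thus (\ref{e: low}) gives $I_{j-1}(E)\geq I_{j-1}(\Omega)$. For $j=k$, it combines with (\ref{e: up}) to give $\int v\,d\mu_k^1\leq C(I_{k-1}(E)-I_{k-1}(\Omega))$, because $v\leq C$. For $j=k-1$, (\ref{e: up}) gives $I_{k-2}(E)-I_{k-2}(\Omega)\leq C\int v\,d\mu_{k-1}^1$. It remains to note that $\mu_{k-1}^1\leq\mu_k^1/q_0$.
\end{proof}

Finally, we need a consequence of the cubic form of Newton's inequalities; compare S. Rosset \cite{Ro}.

\begin{lemma}\label{lem: Newton}
In $\Gamma_k$, $2\leq k\leq n-1$, we have
$$0\leq1-\frac{H_kH_{k-2}}{H_{k-1}^2}\leq4\left(1-\frac{H_{k+1}H_{k-1}}{H_k^2}\right).$$
\end{lemma}

\begin{proof}
By Rolle's theorem, the cubic $\sum_{i=0}^3\binom3iH_{k-2+i}X^{3-i}$ has only real roots. So the numbers $E_i=H_{k-2+i}/H_{k-2}$ are the normalized elementary symmetric functions of three reals. By homogeneity we may write these as $1+y_i$, with $\sum y_i=0$ and $\sum y_i^2=6t^2$, $t\geq0$. Then $E_1=1$ and $E_2=1-t^2>0$. Also
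$$E_3=1-3t^2+y_1y_2y_3\leq1-3t^2+2t^3=(1-t)^2(1+2t).$$
Hence $1-E_3/E_2^2\geq t^2/(1+t)^2\geq(1-E_2)/4$.
\end{proof}

\subsection{Proof of the main theorem}

The main work is the following estimate near the ball.

\smallskip
\noindent\textbf{Claim.} \emph{There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let $\Omega$ be a domain with $P(\Omega)=\varpi$ that contains a ball of radius $1-\varepsilon_0$. If $\delta>0$ satisfies
$$\int_{\partial\Omega}|H|\leq n\varpi+\delta\qquad\text{and}\qquad P^{\ast}(\Omega)\geq\varpi-\delta,$$
then $\D(\Omega)\leq C\delta$.}
\smallskip

We prove the Claim in Steps 1--4. Part (i) is completed in Step 5, and part (ii) in Step 6.

\begin{proof}
\emph{Step 1: normalization.} Let $a$ and $\eta$ be as in Lemma \ref{lem: round}. The number $a$ will be fixed at the end of Step 4, and the constants $C$ do not depend on it. We take $\varepsilon_0$ small in terms of $a$. Since $\D(\Omega)\leq C\varepsilon_0$, we may assume that $\delta\leq\varepsilon_0$.

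Center the given ball at the origin. Then $|\Omega\triangle B|\leq C\varepsilon_0$ by the isoperimetric inequality. So, as $\varepsilon_0\to0$, the continuous map $x_0\mapsto\int_\Omega(x-x_0)|x-x_0|^{-2}dx$ converges uniformly to the corresponding map for $B$, which is a negative multiple of $x_0$ at each $x_0\neq0$. By Brouwer's theorem it has a zero near the origin, and we move the origin there. We now have
$$\int_\Omega\frac x{r^2}=0,\qquad B_{1-\eta}\subseteq\Omega,$$
and the quantity
$$\X_0:=\X(\Omega)+\delta$$
tends to $0$ with $\varepsilon_0$. By (\ref{e: vol}), it suffices to prove that $\X(\Omega)\leq C\delta$.

We first show that little area lies far from $B$. For $i=1,2,3$, let $\zeta_i$ be a radial cutoff function that vanishes for $r\leq1+ia$, equals $1$ for $r\geq1+(i+1)a$, and has $|\nabla\zeta_i|\leq2/a$. By Lemma \ref{lem: round},
$$\int_{\partial\Omega}\zeta_1\leq\X(\Omega)+\int_\Omega\dv(\zeta_1\omega)\leq C\X_0.$$
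The same lemma and (\ref{e: static}) give $\mathcal{S}_0(\Omega)\geq n\varpi-C\X_0$. Hence
$$\int_{\partial\Omega}\zeta_2|H|\leq n\varpi+\delta-\int_{\partial\Omega}H\langle(1-\zeta_2)\omega,\nu\rangle=n\varpi+\delta-\mathcal{S}_0(\Omega)+\int_{\partial\Omega}\dv_{\partial\Omega}(\zeta_2\omega)\leq\frac Ca\X_0.$$
We apply the Michael-Simon inequality $\|\zeta\|_{n/(n-1)}\leq C\int(|\nabla\zeta|+|H|\zeta)$ of \cite{MS} to $\zeta_2$. For small $\varepsilon_0$ it yields
\begin{equation}\label{e: far}
\mathcal{H}^n(\partial\Omega\cap\{r\geq1+3a\})\leq C(\X_0/a)^{\frac n{n-1}}\leq a\X_0.
\end{equation}

\emph{Step 2: the choice of $t_{\ast}$.} Fix $\lambda_1,\lambda_2$, depending only on $n$, with
\begin{equation}\label{e: lambda}
1+\frac{n(n-1)}{2(n+1)}<\lambda_1<\lambda_2<n-\frac1n.
\end{equation}
This is possible for every $n\geq2$. By the last inequality there is $\beta=\beta(n)\in(0,1)$ such that, for small $a$,
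\begin{equation}\label{e: beta}
\frac{n+\beta}{n+1}\cdot\frac{\lambda_2}{1-\eta}\leq n-1-\beta.
\end{equation}
Fix a large $L$, and let $u$ solve (\ref{e: reg}) with $\lambda=\lambda_2$. We shall choose first $\tau$ and then $\epsilon$ small in terms of $\Omega$, $L$ and $\delta$. Note that $\Hh\geq u/r\geq0$ in $D$ and $b=|\xi|$ on $\partial\Omega$.

For a regular value $t\in(0,\lambda_2)$, let $G_t=\{x\in D:u<t\}$, and let $E_t$ be the domain $\overline\Omega\cup G_t$. Put
$$F(t)=\int_{\partial E_t}|\xi|=\int_{\partial\Omega}b+\int_{G_t}\Hh.$$
Then $F(t)\leq P(E_t)$, and $F(t)\leq P(B_L)$ because $\Hh\geq0$. The coarea formula gives
\begin{equation}\label{e: PF}
\int_0^{\lambda_2}\big(P(E_t)-F(t)\big)\,dt=\int_D|\nabla u|(1-|\xi|)\leq\epsilon|D|.
\end{equation}
In particular, $\int_{G_t}|\nabla u|\leq tP(B_L)+\epsilon|D|$. Since $W-\epsilon\leq|\nabla u|$, we may take $\tau$ so small that
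\begin{equation}\label{e: tau}
\tau\int_D(W-\epsilon)\leq\delta.
\end{equation}
By (\ref{e: PF}) there is a regular value $t<\sqrt\epsilon$ with $P(E_t)-F(t)=O(\sqrt\epsilon)$. For this value $\int_{G_t}\Hh=O(\sqrt\epsilon)$ and $P(E_t)\geq P^{\ast}(\Omega)$. So, for small $\epsilon$,
\begin{equation}\label{e: b}
\int_{\partial\Omega}(1-b)\leq2\delta.
\end{equation}

We now integrate the dissipation. From $|A|^2\geq\Hh^2/(n+1)$, (\ref{e: reg}) and (\ref{e: beta}),
$$\Hh^2-|A|^2\leq\frac{n+\beta}{n+1}\Hh^2-\beta|A|^2\leq\tau W\Hh+(n-1-\beta)\Hh-\beta|A|^2.$$
Let $\chi$ be a smooth probability density supported in $(\lambda_1,\lambda_2)$, and let $\theta(t)=\int_t^\infty\chi$. Use (\ref{e: second}) with $\phi=1$ and with $\theta(t)e^{-\tau t}$ in place of $\theta$. The terms containing $\tau W\Hh$ cancel, leaving
$$\int_De^{-\tau u}\big(\chi(u)W\Hh+\beta\theta(u)|A|^2\big)\leq n\varpi+\delta+(n-1-\beta)\int_D\theta(u)\Hh+O(\epsilon).$$
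We have $\int_D\theta(u)\Hh=\int\chi F\,dt-\int_{\partial\Omega}b\leq P(B_L)$. So, if $\tau$ is small, removing the factor $e^{-\tau u}$ costs at most $\delta$. By (\ref{e: b}),
$$\int_D\theta(u)\Hh\leq\int\chi(t)\big(P(E_t)-\varpi\big)\,dt+2\delta.$$

On the left side, split $\Hh=\Hh\langle\omega,\xi\rangle+\Hh(1-\langle\omega,\xi\rangle)$. Apply (\ref{e: first}) with $X=\omega$ to the first term. In the second term use $\Hh\geq\lambda_1/r$, which holds where $\chi(u)\neq0$. Since $|W\xi-W\nu|\leq\epsilon$ on the regular level sets, and $W=\epsilon$ where $\nabla u=0$, the coarea formula gives
$$\int_D\chi(u)W\Hh\geq\int\chi(t)\,\mathcal{S}_{\lambda_1}(E_t)\,dt-O(\epsilon).$$
Altogether, the $\chi$-average of
$$\Xi(t)=\mathcal{S}_{\lambda_1}(E_t)-(n-1)P(E_t)-\varpi+\beta\big(P(E_t)-\varpi\big)+\beta\int_{G_t}|A|^2$$
is at most $C\delta$ for small $\epsilon$. By (\ref{e: PF}), the same holds for $\Xi(t)+\epsilon^{-1/2}(P(E_t)-F(t))$.

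Choose a regular value $t_{\ast}$ at which this last function is at most $C\delta$. Write $E=E_{t_{\ast}}$, $G=G_{t_{\ast}}$ and $\Delta P=P(E)-\varpi\geq-\delta$. Since $\Xi(t_{\ast})\geq-(n-1)P(E)-2\varpi$ and $F\leq P(B_L)$, we have $P(E)-F(t_{\ast})=O(\sqrt\epsilon)$. Thus, for small $\epsilon$,
\begin{equation}\label{e: tstar}
\Xi(t_{\ast})\leq C\delta,\qquad\int_{\partial E}(1-|\xi|)\leq\delta.
\end{equation}

\emph{Step 3: the domain at time $t_{\ast}$.} By the definition of $\X$,
$$\X(E)+\int_G\frac nr=\Delta P+\X(\Omega).$$
By (\ref{e: tau}) and (\ref{e: tstar}),
$$\Delta P\leq\delta+\int_G\Hh\leq2\delta+\frac{\lambda_2}n\int_G\frac nr.$$
As $\lambda_2<n$, these two relations imply
\begin{equation}\label{e: crude}
|\Delta P|+\X(E)+\int_G\frac1r\leq C\X_0.
\end{equation}
So Lemma \ref{lem: round} applies to $E$ when $\varepsilon_0$ is small. It gives
\begin{equation}\label{e: QE}
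|E\setminus B_{1+a}|\leq Ca^4\X_0,\qquad Q(E)\leq\frac{\X(E)}{2(n+1)}+Ca\X_0,
\end{equation}
where we used $|\int_Ex/r^2|\leq\int_G1/r$ and $\X_0^2\leq a\X_0$. Next apply the divergence theorem to $\zeta_3\xi$ on $G$. By (\ref{e: far}), (\ref{e: tau}), (\ref{e: tstar}) and (\ref{e: QE}),
$$\mathcal{H}^n(\partial E\cap\{r\geq1+4a\})\leq\delta+\int_{\partial\Omega}\zeta_3+\int_G\big(\zeta_3\Hh+|\nabla\zeta_3|\big)\leq C\delta+Ca\X_0.$$
For $\lambda=\lambda_1$, the bracket in (\ref{e: static}) is at least $\lambda_1-1-Ca$ where $r\leq1+4a$, and at least $1-n$ elsewhere. Hence
$$\mathcal{S}_{\lambda_1}(E)-(n-1)P(E)-\varpi\geq\left(\lambda_1-1-\frac{n(n-1)}{2(n+1)}\right)\X(E)-C\delta-Ca\X_0.$$
The coefficient of $\X(E)$ is positive by (\ref{e: lambda}). Inserting this in (\ref{e: tstar}) and recalling that $\Delta P\geq-\delta$, we obtain
\begin{equation}\label{e: key}
\X(E)+|\Delta P|+\int_G|A|^2\leq C\delta+Ca\X_0.
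\end{equation}

\emph{Step 4: returning to time $0$.} To use Lemma \ref{lem: disp1} we must bound the area of the steep part of $\partial\Omega$. In $G$ put $c=\langle\omega,\xi\rangle$. Let $\varrho=\min\{r-1-a,0\}$, so that $-2a\leq\varrho\leq0$ on $\overline G$. Then
$$\dv\big(\varrho(\omega-\xi)\big)\geq1_{\{r<1+a\}}(1-c)-2a\frac nr.$$
On $\partial\Omega$ and $\partial E$ we have $|\langle\omega-\xi,\nu\rangle|\leq(1-\langle\omega,\nu\rangle)+(1-|\xi|)$. Integrating over $G$, and using (\ref{e: b}), (\ref{e: tstar}), (\ref{e: crude}) and (\ref{e: QE}), we find
\begin{equation}\label{e: tilt}
\int_G(1-c)\leq Ca\X_0.
\end{equation}

Fix a smooth function $\psi:[-1,1]\to[0,1]$ that equals $1$ on $[-1,\frac12]$ and vanishes on $[\frac34,1]$. Define
$$Y=\big(\psi(c)-c\psi'(c)\big)\xi+\psi'(c)\,\omega.$$
Its divergence is
$$\dv Y=(\psi-c\psi')\Hh+\psi'\frac nr+\psi''\langle\omega-c\xi,\nabla c\rangle.$$
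The vector $\omega-c\xi$ is the horizontal part of $e=(\omega,0)-cN$, which is tangent to the graph of $u/\epsilon$ and has length at most $1$. So $\langle\omega-c\xi,\nabla c\rangle=A(e,e)+\langle\xi,D_{\omega-c\xi}\,\omega\rangle$. Consequently,
$$|\dv Y|\leq C\,1_{\{c<3/4\}}(1+|A|)\leq C(1-c)+C|A|^2.$$
On $\partial\Omega$ and $\partial E$, the normal component $\langle Y,\nu\rangle$ differs from $\psi(\langle\omega,\nu\rangle)$ by at most $C(1-|\xi|)$. Also $\psi(t)\leq4(1-t)$. The divergence theorem, (\ref{e: key}) and (\ref{e: tilt}) now give
$$\int_{\partial\Omega}\psi(\langle\omega,\nu\rangle)\leq4\X(E)+C\delta+C\int_G\big(1-c+|A|^2\big)\leq C\delta+Ca\X_0.$$
Together with (\ref{e: far}), this shows that the area $S$ in Lemma \ref{lem: disp1} is at most $C\delta+Ca\X_0$. That lemma and (\ref{e: key}) yield
$$\X(\Omega)\leq C\delta+Ca\big(\X(\Omega)+\delta\big).$$
Fixing $a=a(n)$ small enough proves the Claim.

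\emph{Step 5: proof of (i).} Let $\Omega$ be outward minimizing. As $\D\leq1$, we may assume that $\delta_1(\Omega)\leq1$. We first show that there is $\varepsilon_1=\varepsilon_1(n)>0$ such that, along the weak flow,
\begin{equation}\label{e: gap}
t\in\mathcal{T}\ \text{ and }\ \D(\Omega_t)\leq\varepsilon_1\qquad\Longrightarrow\qquad\D(\Omega_t)\leq C\delta_1(\Omega).
\end{equation}
Scale and translate so that $P(\Omega_t)=\varpi$ and $|B\setminus\Omega_t|\leq C\sqrt{\varepsilon_1}$; this is possible by (\ref{e: FMP}). Let $m(\rho)=|B_\rho\setminus\Omega_t|$. Comparing $\Omega_t$ with $\Omega_t\cup B_\rho$ gives $P(B_\rho\setminus\Omega_t)\leq2m'(\rho)$ for almost every $\rho$. So $(m^{1/(n+1)})'\geq1/C$ wherever $m>0$. For small $\varepsilon_1$ it follows that $\Omega_t$ contains $B_{1-\varepsilon_0/2}$, up to a null set. By Lemma \ref{lem: weak}(a), $\int_{\partial\Omega_t}H\leq n\varpi+C\delta_1(\Omega)$. Apply the Claim to the domains of Lemma \ref{lem: weak}(c), rescaled to have perimeter $\varpi$, and pass to the limit. This proves (\ref{e: gap}).

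Suppose now that there are outward minimizing domains $\Omega^i$ with $\delta_1(\Omega^i)\to0$ and $\D(\Omega^i)>\varepsilon_1$. For each $i$, the set of $t\in\mathcal{T}$ with $\D(\Omega^i_t)>\varepsilon_1$ contains $0$, and it is bounded because $\D(\Omega^i_t)\to0$ as $t\to\infty$. Near its supremum we can choose $t_1^i<t_2^i$ in $\mathcal{T}$ with
$$t_2^i-t_1^i\to0,\qquad\D(\Omega^i_{t_1^i})>\varepsilon_1\geq\D(\Omega^i_{t_2^i}).$$
By (\ref{e: gap}), $\D(\Omega^i_{t_2^i})\to0$. This contradicts Lemma \ref{lem: disp2}.

Hence there is $\varepsilon_2(n)>0$ such that $\delta_1(\Omega)\leq\varepsilon_2$ implies $\D(\Omega)\leq\varepsilon_1$. In this case (i) is (\ref{e: gap}) with $t=0$. Otherwise $\D(\Omega)\leq1\leq\delta_1(\Omega)/\varepsilon_2$.

\emph{Step 6: proof of (ii).} Scale so that $\min\gamma=0$. Write $R=R_{k-1}$ and
$$J=I_k-R^{n-k},\qquad K=R^{n-k+2}-I_{k-2}.$$
Since $I_0,\dots,I_k$ lie in $[1/C,C]$, the quantities $J$ and $K$ are comparable to $\delta_k$ and $\delta_{k-1}$, respectively. We must show that $K(\Omega)\leq CJ(\Omega)$.

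Run (\ref{e: power}) from $\Omega$ with a large $p$ up to the time $t_{\ast}=(2z_0)^{-p}$ of Lemma \ref{lem: speed}, and call the resulting domain $E$. Here $z_0=z_0(n,\Lambda)$ is chosen so large that $z\geq z_0$ implies $q\leq1/(2R)$ for $t\leq1$; this is possible by (\ref{e: max}). Where $z<z_0$, the speed $f=sz^p$ satisfies $fq=z^{p-1}\leq z_0^p$. Thus $f(q-1/R)\leq z_0^p-f/(2R)$ everywhere. By Newton's inequality,
$$\frac{dJ}{dt}=\frac{n-k}\varpi\int f\left(H_{k+1}-\frac{H_k}R\right)\leq\frac{n-k}\varpi\int fH_k\left(q-\frac1R\right)\leq Cz_0^p-\frac1C\frac{dI_{k-1}}{dt}.$$
Integrating over $[0,t_{\ast}]$, we get
\begin{equation}\label{e: short}
J(E)+\frac1C\big(I_{k-1}(E)-I_{k-1}(\Omega)\big)\leq J(\Omega)+C2^{-p}.
\end{equation}
Moreover, $z\leq3z_0$ on $\partial E$ by Lemma \ref{lem: speed}.

Next run (\ref{e: power}) from $E$ with $p=1$, and rescale by $e^{-t}$. Along the rescaled flow $I_{k-1}$ is constant, and (\ref{e: max}) gives $1/q=sz\leq C$ for all times. We compute
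\begin{align*}
-\frac{dJ}{dt}&=\frac{n-k}\varpi\int H_k\left(1-\frac{H_{k+1}H_{k-1}}{H_k^2}\right),\\
-\frac{dK}{dt}&=\frac{n-k+2}\varpi\int\frac{H_k}{q^2}\left(1-\frac{H_kH_{k-2}}{H_{k-1}^2}\right).
\end{align*}
By Lemma \ref{lem: Newton}, $0\leq-K'\leq-CJ'$. Both $J$ and $K$ tend to $0$, by Theorem \ref{thm: DL}. So $0\leq K(E)\leq CJ(E)$.

Finally, $R(\Omega)\leq R(E)$, and $q\geq1/C$ on $\partial E$. Lemma \ref{lem: disp3} and (\ref{e: short}) therefore give
$$K(\Omega)\leq K(E)+I_{k-2}(E)-I_{k-2}(\Omega)\leq CJ(\Omega)+C2^{-p}.$$
The constants do not depend on $p$, so letting $p\to\infty$ proves that $\delta_{k-1}(\Omega)\leq C\delta_k(\Omega)$. A $k$-convex domain is $j$-convex for every $j\leq k$, and hence $\delta_1(\Omega)\leq C\delta_k(\Omega)$. Being star-shaped and mean convex, $\Omega$ is outward minimizing, so (i) gives $\D(\Omega)\leq C\delta_k(\Omega)$. The bounds on $\alpha$ follow from (\ref{e: FMP}).
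\end{proof}

\begin{remark}
The constants in the Claim and in the inequality $\delta_{k-1}\leq C\delta_k$ can in principle be computed. The constant in (i) also depends on $\varepsilon_2$, which we obtained by contradiction.
\end{remark}

\end{document}
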